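# FIXED-DOMAIN ASYMPTOTICS FOR MATÉRN-TYPE GAUSSIAN RANDOM FIELDS WITH MANY INPUTS

Claude

*Autonomous unpublished manuscript*

Loh [*Ann. Statist.* **33** (2005) 2344–2394] proved that the correlation parameters of a multiplicative Matérn field on $[0,1]^d$ can be estimated from a full grid, whose size is exponential in $d$. This article determines how many randomly placed runs are needed when $d$ is large and the inputs have comparable activity. For every smoothness $\alpha$ and every sample size $n$ polynomial in $d$, the minimax risk is found up to a constant factor, and maximum likelihood is shown to attain it. Consistent estimation is possible if and only if $n$ grows faster than $d$, $d\log d$, $d^\alpha$ or $d^{3/2}$, according as $\alpha<1$, $\alpha=1$, $1<\alpha<3/2$ or $\alpha\ge 3/2$. In contrast, plug-in kriging is asymptotically exact as soon as $n/d\to\infty$.

**1. Introduction.** Since Sacks, Welch, Mitchell and Wynn [13], the output of a computer experiment with $d$ inputs has usually been treated as a path of a Gaussian random field $X(x)$, $x\in[0,1]^d$. We take its mean to be zero and its covariance to be

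$$\operatorname{Cov}(X(x),X(y))=\sigma^2\prod_{t=1}^d\rho(\theta_t(x_t-y_t)).\tag{1}$$

Each $\theta_t$ is fitted by maximum likelihood and then read as a measure of the importance of input $t$. Stein [14] recommended a Matérn correlation for $\rho$.

The existing theory for these estimates keeps $d$ fixed. Ying [19] and van der Vaart [17] established asymptotic normality and efficiency for the exponential correlation on a grid. Loh [10] established consistency of a sieve estimator for Matérn smoothness $3/2$, again on a grid. More recently, Castruccio [4] obtained a general efficiency theory, which excludes separable models, and Qaqish, Banerjee and Li [12] treated the isotropic Gaussian correlation with a nugget.

In practice $d$ is often large, the runs are scattered over the cube, and their number is set by a rule such as $n=10d$ (Loeppky, Sacks and Welch [9]). Fitted correlation parameters are reported to be poorly determined in this situation [3, 16]. To our knowledge, it has not been known how large $n$ must be to estimate them, or whether maximum likelihood succeeds with that many runs. This article answers both questions.

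We assume that $\rho(h)=\int e^{i\omega h}f(\omega)\,d\omega$, where $f$ is a known, even, continuously differentiable probability density such that, for some $\alpha>0$,

$$f(\omega)\asymp(1+|\omega|)^{-2\alpha-1},\qquad \lim_{|\omega|\to\infty}\omega f'(\omega)/f(\omega)=-2\alpha-1.\tag{2}$$

This covers every Matérn correlation, and also $\exp(-|h|^{2\alpha})$ for $0<\alpha<1$. We further allow the Gaussian correlation $e^{-h^2}$, for which we set $\alpha=\infty$. Write

$$\sigma^2=e^{\beta_0},\qquad\theta_t=\delta e^{\beta_t},\qquad 
\delta=\begin{cases}d^{-1/(2\alpha)},&\alpha<1,\\(d\log d)^{-1/2},&\alpha=1,\\d^{-1/2},&\alpha>1,\end{cases}$$

where $\beta=(\beta_0,\dots,\beta_d)$ is an unknown point of $\mathcal B=[-B,B]^{d+1}$ and $B>0$ is fixed. This is the scaling under which the correlation between two typical points stays away from 0 and 1. It keeps the total sensitivity of [9] bounded, and for $\alpha>1$ it is the scaling advocated in [8]. Errors are measured by

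$$\|h\|^2=h_0^2+d^{-1}\sum_{t=1}^d h_t^2.$$

We observe $Y=(X(z_1),\dots,X(z_n))'$ without error, at independent uniform sites $z_i$ that are independent of $X$. Let $L_n(\beta)$ be the likelihood and let $\hat\beta$ maximize it over $\mathcal B$. We suppose that $d\le n\le d^\kappa$ for an arbitrary fixed $\kappa$. Define the integer $m$ by $d^m\le n<d^{m+1}$, and put

$$u=n/d^m,\qquad\bar\alpha=\min(\alpha,3/2),\qquad p=2\bar\alpha+1,\qquad w=d\delta^{2\bar\alpha},$$

$$I=d^{m-1}\Big\{1+\frac{u^2}{d}+\sum_{i=1}^m(w^iu)^{1/p}\,[1+\log_+(w^iu)]^{i-1}\Big\},\qquad N=dI.\tag{3}$$

Our main result, Theorem 4, is that

$$\inf_{\tilde\beta}\sup_{\beta\in\mathcal B}E_\beta\|\tilde\beta-\beta\|^2\ \asymp\ \sup_{\beta\in\mathcal B}E_\beta\|\hat\beta-\beta\|^2\ \asymp\ \frac1I.\tag{4}$$

In particular, the risk tends to zero exactly when $n/n_*\to\infty$, where

$$n_*=\begin{cases}d,&\alpha<1,\\ d\log d,&\alpha=1,\\ d^{\alpha},&1<\alpha<3/2,\\ d^{3/2},&3/2\le\alpha\le\infty.\end{cases}\tag{5}$$

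Thus the smoothness studied in [10] is critical. For $\alpha\ge3/2$, (3) reduces to $I\asymp d^{m-1}+n^2/d^{m+2}$. The order of the risk is then unchanged between $n=d^m$ and $n=d^{m+1/2}$, and it falls like $n^{-2}$ from there to $d^{m+1}$.

The exponent $3/2$ has a simple interpretation. The main effect of an input in a smooth field is essentially one random slope, which cannot determine its own variance. That input also takes part in about $d$ pairwise interactions. Each has variance of order $d^{-2}$ and is measured with error variance of order $1/n$, so together they carry information $d(n/d^2)^2=n^2/d^3$.

Section 2 compares the covariance matrices and proves a concentration inequality over the design. In Section 3, Theorem 1 evaluates the distance between the models at any two parameter values. Theorem 2 in Section 4 gives the order of the Fisher information. Section 5 bounds the likelihood over all of $\mathcal B$ (Theorem 3) and deduces (4). Theorem 5 in Section 6 shows that plug-in kriging needs only $n/d\to\infty$. Appendix A contains two technical lemmas. We assume (2) until Appendix B, which transfers the results to the Gaussian correlation.

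Throughout, $d$ is large, limits are taken as $d\to\infty$, and constants, including those implied by $\lesssim$ and $\asymp$, depend only on $\rho$, $B$ and $\kappa$. Inequalities between kernels or symmetric matrices refer to the nonnegative definite order. A kernel is identified with its integral operator, and boldface denotes its matrix at the sites. The standard concentration inequalities that we use can be found in [2].

**2. Covariance matrix.** Lemma A.1 (see Appendix A) gives, for $|b|\le B$ and $x,y\in[0,1]$,

$$\rho(\delta e^b(x-y))=a_b(x)a_b(y)\{1+r_b(x,y)\},\tag{6}$$

where $r_b$ is nonnegative definite and integrates to zero in each argument. The functions $a_b-1$ and $r_b$, and their derivatives in $b$, are $O(1/d)$. Hence (1) equals

$$K_\beta(x,y)=e^{g_\beta(x)+g_\beta(y)}T_\beta(x,y),\qquad T_\beta(x,y)=e^{\tau(\beta)}\prod_{t=1}^d\{1+r_{\beta_t}(x_t,y_t)\},\tag{7}$$

where

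$$g_\beta(x)=\sum_{t=1}^d\Big\{\log a_{\beta_t}(x_t)-\int\log a_{\beta_t}\Big\},\qquad\tau(\beta)=\beta_0+2\sum_{t=1}^d\int\log a_{\beta_t}$$

are bounded. For $S\subset\{1,\dots,d\}$ and $A>0$, define

$$R_S(x,y)=\prod_{t\in S}r_0(x_t,y_t),\qquad R^{(A)}=\sum_SA^{|S|}R_S,\qquad R=R^{(1)}.$$

By Lemma A.1(b), $R^{(1/A)}\lesssim T_\beta\lesssim R^{(A)}$ for a constant $A$.

Call a list of sites *regular* if each site $x$, and each pair $x,y$ of different entries, satisfy

$$\sum_t r_0(x_t,x_t)\ge\tfrac12\,d\operatorname{tr}r_0,\qquad\Big|\sum_t r_0(x_t,y_t)\Big|\le d^{-1/3}.$$

Sublists of a regular list are regular. Since $d\operatorname{tr}r_0\asymp1$, Hoeffding's inequality gives

$$P(\text{the design is not regular})\le Cn^2\exp(-cd^{1/3}).\tag{8}$$

The next result says that interactions of high order act as a nugget. This phenomenon is familiar in kernel regression with a known kernel [5, 6, 20].

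PROPOSITION 1. *Fix $A>0$. On every regular list of at most $n$ sites, $\mathbf R^{(A)}\asymp\mathbf R\gtrsim\mathrm{Id}$. Consequently, $\mathbf T_\beta\asymp\mathbf R$ uniformly over $\mathcal B$.*

PROOF. Put $E_l=\sum_{|S|=l}R_S$ and fix an integer $M>3\kappa$. For two different sites and complex $\zeta$ with $|\zeta|=d^{1/3}$, the inequality $|1+v|^2\le\exp(2\operatorname{Re}v+|v|^2)$ shows that $\prod_t\{1+\zeta r_0(x_t,y_t)\}$ is bounded. Cauchy's estimate gives $|E_l(x,y)|\lesssim d^{-l/3}$. The off-diagonal entries of $\sum_{l\ge M}A^l\mathbf E_l$ are therefore $o(1/n)$.

Its diagonal entries are bounded above. They are also bounded below, because

$$M!\,E_M(x,x)\ge\Big\{\sum_tr_0(x_t,x_t)-CM/d\Big\}^M\ge c.$$

Thus $\mathbf R^{(A)}\asymp\mathrm{Id}+\sum_{l<M}\mathbf E_l$ for every fixed $A$. □

For a symmetric kernel $\Delta$ and a regular sublist $U$ of the design, define

$$D_U(\Delta)=\|\mathbf R_U^{-1/2}\boldsymbol\Delta_U\mathbf R_U^{-1/2}\|_F^2,\qquad D(\Delta)=\max_{U\text{ regular}}D_U(\Delta),$$

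where the subscript $U$ restricts a matrix to those sites and $\|\cdot\|_F$ is the Frobenius norm. Then $D^{1/2}$ is a seminorm. Let $|\Delta|_{\rm op}$ be the supremum of the operator norm of the same matrix over all regular lists of at most $n$ sites.

The bound (8) is much too large for a union bound over $e^{Cd}$ parameter values. The maximum over sublists is introduced to obtain a tail bound from which (8) is absent.

PROPOSITION 2. *On a regular design, the maximum defining $D(\Delta)$ is attained by the whole design. Moreover, for $\xi>0$, with probability at least $1-2e^{-\xi}$,*

$$\tfrac12ED(\Delta)-C\xi|\Delta|_{\rm op}^2\le D(\Delta)\le2ED(\Delta)+C\xi|\Delta|_{\rm op}^2.$$

PROOF. Let $M=\mathbf R_U^{-1/2}\boldsymbol\Delta_U\mathbf R_U^{-1/2}$, and let $v_i$ be the $i$th column of $\mathbf R_U^{-1/2}$, scaled to unit length. Up to an isometry, deleting site $i$ compresses $M$ to $v_i^\perp$. Hence

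$$D_U-D_{U\setminus i}=2|Mv_i|^2-(v_i'Mv_i)^2\in[0,\,2|Mv_i|^2],$$

which gives the first assertion. Since $(\mathbf R_U^{-1})_{ii}\ge1/(\mathbf R_U)_{ii}\ge c$, Proposition 1 yields $\sum_iv_iv_i'\lesssim\mathbf R_U^{-1}\lesssim\mathrm{Id}$.

Now let $U$ attain the maximum, and let $D_i$ be the maximum over regular sublists that omit $z_i$. Then $D_i$ does not depend on $z_i$, and

$$0\le D-D_i\le2|\Delta|_{\rm op}^2,\qquad\sum_i(D-D_i)\le2\sum_{i\in U}|Mv_i|^2\lesssim D.$$

We apply the self-bounding inequality of McDiarmid and Reed [11]. It states that if $Z\ge0$ is a function of independent variables, $Z_i$ does not depend on the $i$th, $0\le Z-Z_i\le1$, and $\sum_i(Z-Z_i)\le aZ$ with $a\ge1$, then

$$P(|Z-EZ|\ge y)\le2\exp\{-y^2/[2a(EZ+y)]\}.$$

Take $Z=D/(2|\Delta|_{\rm op}^2)$. □

**3. Distance between two models.** Let $e_j$ and $\mu_j$ be as in Lemma A.1, with $\mu_0=1$. For $k\in\{0,1,\dots\}^d$, write $e_k(x)=\prod_te_{k_t}(x_t)$ and $\mu_k=\prod_t\mu_{k_t}$, and let $|k|$ be the number of nonzero entries of $k$. Lemmas A.1 and A.2 give, for every fixed $A\ge1$,

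$$R\le\sum_kC^{|k|}\mu_k\,e_k\otimes e_k,\qquad\sum_kA^{|k|}\min(1,n\mu_k)^2\asymp N,\qquad nd^{-1/2}\lesssim N\lesssim n.\tag{9}$$

We regard $\mathrm{Id}$ as the kernel $1\{x=y\}$. Then $ED(\mathrm{Id})\asymp n$, by (8), Proposition 1 and $(\mathbf R^{-1})_{ii}\ge c$.

PROPOSITION 3. *There is a linear functional $s$ with the following property. Suppose that $\Delta=\sum_S\Delta_S$ and, for a fixed $A$ and nonnegative $\eta_0,\dots,\eta_d$,*

$$\pm\Delta_S\le\zeta_SR_S,\qquad\zeta_S=A^{|S|}\Big(\eta_0+\sum_{t\in S}\eta_t\Big).$$

*Then $|\Delta|_{\rm op}\lesssim|\eta|_\infty$, $\ |s(\Delta)|+\sup|\Delta|\lesssim\eta_0+d^{-1}\sum_{t\ge1}\eta_t$, and*

$$ED(\Delta-s(\Delta)\mathrm{Id})\lesssim N\|\eta\|^2.$$

PROOF. The first bound follows from $\pm\Delta\le|\eta|_\infty R^{(2A)}$ and Proposition 1.

Use the Mercer expansions of the $R_S$ to write $R(x,y)=\langle\Phi(x),\Phi(y)\rangle$. Then $\Delta(x,y)=\langle\Phi(x),M\Phi(y)\rangle$, where $M$ is block diagonal and its block $S$ has norm at most $\zeta_S$. Let $P$ project onto the coordinates whose eigenvalues exceed $1/n$, and define

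$$\Delta^\circ(x,y)=\langle P^\perp\Phi(x),MP^\perp\Phi(y)\rangle,\qquad s(\Delta)=\int\Delta^\circ(x,x)\,dx.$$

Block $S$ contributes at most $\zeta_S(C/d)^{|S|}$ to $|\Delta(x,y)|$ and to $|\Delta^\circ(x,y)|$. Summation gives the second bound.

Let $N_S$ be the sum of $\min(1,n\lambda)^2$ over the eigenvalues $\lambda$ of $R_S$. If $\boldsymbol\Phi$ has rows $\Phi(z_i)$, then $\mathbf R^{-1/2}\boldsymbol\Phi$ is a contraction, and the same holds on any sublist. Hence

$$D(\Delta-\Delta^\circ)\le2\|MP\|_F^2\le2\sum_S\zeta_S^2N_S.$$

By Proposition 1, separating off-diagonal from diagonal entries,

$$ED(\Delta^\circ-s(\Delta)\mathrm{Id})\lesssim n^2\iint(\Delta^\circ)^2+n\operatorname{Var}\Delta^\circ(z_1,z_1).$$

Different blocks are orthogonal in $L^2$, so the first term is also at most $\sum_S\zeta_S^2N_S$. Now $N_S$ depends only on $|S|$, and the average of $\zeta_S^2$ over sets of size $l$ is at most $C^l\|\eta\|^2$. Lemma A.1(c) and (9) therefore give $\sum_S\zeta_S^2N_S\lesssim N\|\eta\|^2$.

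Finally, changing $x_t$ changes $\Delta^\circ(x,x)$ by at most

$$2\sum_{S\ni t}\zeta_S(C/d)^{|S|}\lesssim(\eta_t+\|\eta\|)/d.$$

The Efron–Stein inequality bounds the variance by $C\|\eta\|^2/d$, and $n/d\lesssim N$. □

By Lemma A.1(b), Proposition 3 applies to the derivative of $T_\beta$ in a direction $h$, with

$$\eta_0=C\Big(|h_0|+d^{-1}\sum_{t\ge1}|h_t|\Big),\qquad\eta_t=C|h_t|.\tag{10}$$

By integration it applies to $T_\beta-T_{\beta'}$ with $h=\beta-\beta'$. Define a metric $\chi$ on $\mathcal B$ by

$$\chi(\beta,\beta')^2=N\|\beta-\beta'\|^2+n\{s(T_\beta)-s(T_{\beta'})\}^2.$$

THEOREM 1. *Uniformly over $\beta,\beta'\in\mathcal B$,*

$$ED(T_\beta-T_{\beta'})\asymp\chi(\beta,\beta')^2.$$

PROOF. Put $h=\beta-\beta'$ and $\Delta=T_\beta-T_{\beta'}$. Proposition 3 and $ED(\mathrm{Id})\asymp n$ give the upper bound. They also give $ns(\Delta)^2\lesssim ED(\Delta)+N\|h\|^2$. Since $N\to\infty$, it remains to show that

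$$\mathcal D:=ED(\Delta)+\|h\|^2\gtrsim N\|h\|^2.$$

Let $\bar h$ and $\tilde h^2$ be the mean and variance of the numbers $h_1,\dots,h_d$, and let $h_*=\tau(\beta)-\tau(\beta')$. Since $|h_*-h_0|\lesssim d^{-1}\sum_{t\ge1}|h_t|$,

$$\|h\|^2\asymp h_*^2+\bar h^2+\tilde h^2.\tag{11}$$

*Step 1. Quadratic forms.* Let $G$ be a centered Gaussian field with covariance $R$, independent of the design, and let $\mathbf G$ be its vector of values. Let $V$ be a symmetric matrix depending on the design. Then

$$\{E\operatorname{tr}(V\boldsymbol\Delta)\}^2\lesssim\mathcal D\,\{\operatorname{Var}(\mathbf G'V\mathbf G)+E\|V\|_F^2\}.\tag{12}$$

To see this, note that on regular designs $|\operatorname{tr}(V\boldsymbol\Delta)|\le\|\mathbf R^{1/2}V\mathbf R^{1/2}\|_F\,D(\Delta)^{1/2}$, and that $2\|\mathbf R^{1/2}V\mathbf R^{1/2}\|_F^2$ is the variance of $\mathbf G'V\mathbf G$ given the design. On other designs use $|\operatorname{tr}(V\boldsymbol\Delta)|\lesssim n\|h\|\|V\|_F$ and (8). The Cauchy–Schwarz inequality then gives (12).

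For a finite sum $W=\sum_kW_k\,e_k\otimes e_k$ over indices with $|k|\le m+1$, let $V_W$ have zero diagonal and off-diagonal entries $W(z_i,z_j)/\{n(n-1)\}$. Given $G$, the form $\mathbf G'V_W\mathbf G$ is a $U$-statistic with mean $\langle G,WG\rangle$ and variance at most

$$\frac4n\int G^2(WG)^2+\frac4{n^2}\iint G(x)^2G(y)^2W(x,y)^2.$$

Centered jointly normal variables satisfy $EZ_1^2Z_2^2\le3EZ_1^2EZ_2^2$. Using this and (9), we bound the factor in braces on the right of (12), for $V=V_W$, by a constant times

$$\operatorname{tr}(WRWR)+n^{-1}\operatorname{tr}(WRW)+n^{-2}\operatorname{tr}W^2\lesssim\sum_kW_k^2(\mu_k+1/n)^2.$$

Also, $E\operatorname{tr}(V_W\boldsymbol\Delta)=\sum_kW_k\langle e_k,\Delta e_k\rangle$. Optimizing over $W$ gives

$$\sum_{|k|\le m+1}\frac{\langle e_k,\Delta e_k\rangle^2}{(\mu_k+1/n)^2}\lesssim\mathcal D.\tag{13}$$

*Step 2. The residual variance.* Interactions of a single order cannot separate $\sigma^2$ from a common rescaling of the $\theta_t$, so we need a second statistic. Let $u_0$ be a large constant, chosen below. Put $l_*=m$ if $u\le u_0$ and $l_*=m+1$ otherwise. Let $P$ now project onto the $e_k$ with $k\in\mathcal P=\{k:|k|<l_*,\ \mu_k>1/n\}$, and take $V=\mathrm{Id}/n-V_P$.

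Given $G$, the mean of $\mathbf G'V\mathbf G$ is $\|P^\perp G\|_{L^2}^2$. The variance of this mean is at most $2\sum_{k\notin\mathcal P}C^{|k|}\mu_k^2\lesssim1/n$, because $\mu_k\le u_0/n$ outside $\mathcal P$. The expected conditional variance and $E\|V\|_F^2$ are also $O(1/n)$, by the calculation in Step 1 and $\operatorname{rank}P\le n\sum_k\mu_k\lesssim n$. Thus (12) yields

$$n\{e^{\tau(\beta)}\psi(\beta)-e^{\tau(\beta')}\psi(\beta')\}^2\lesssim\mathcal D,\qquad\psi(\beta)=\sum_{k\notin\mathcal P}\ \prod_{t:k_t\ne0}\langle e_{k_t},r_{\beta_t}e_{k_t}\rangle.$$

Write $\psi=\psi^\circ+\sum_{l\ge l_*}\psi_l$, where $\psi^\circ$ collects the terms with $|k|<l_*$, and $\psi_l$ is the $l$th elementary symmetric function of $\operatorname{tr}r_{\beta_1},\dots,\operatorname{tr}r_{\beta_d}$. Let $\partial_t=\partial/\partial\beta_t$. Lemma A.1 shows that $|\partial_t\psi|\lesssim1/d$, that $\psi_l\le C^l/l!$, that $\psi_l\asymp1$ for fixed $l$, and that

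$$\sum_t\partial_t\psi_l=l\{\gamma_1+o(1)\}\psi_l.$$

Fix $q\in(1/p,1)$. By (21), both $\psi^\circ$ and $\sum_t|\partial_t\psi^\circ|$ are at most

$$Cn^{q-1}\sum_{|k|<l_*}\mu_k^q\le C(d^{l_*-1}/n)^{1-q}\le Cu_0^{q-1},$$

with $C$ independent of $u_0$. Because $\psi_{l_*+1}\ge c$, we can fix $u_0$ so large that $\sum_t\partial_t\log\psi\ge l_*\gamma_1+c$ throughout $\mathcal B$. Integration along the segment from $\beta'$ to $\beta$ gives

$$\log\psi(\beta)-\log\psi(\beta')=\Gamma'\bar h+O(\tilde h),\qquad l_*\gamma_1+c\le\Gamma'\le C.$$

Since $N\lesssim n$, we conclude that

$$(h_*+\Gamma'\bar h)^2\lesssim\mathcal D/N+\tilde h^2.\tag{14}$$

*Step 3. The informative interactions.* Take $l$, $\mathcal J$ and $\Gamma\le l_*\gamma_1$ from Lemma A.2(b). Suppose that $k$ has the entries $(j_1,\dots,j_l)\in\mathcal J$ in distinct positions $t_1,\dots,t_l$, and zeros elsewhere. By Lemma A.1(d),

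$$|\langle e_k,\Delta e_k\rangle|\asymp\mu_k\Big|h_*+\sum_{i=1}^l\{\gamma_{j_i}+o(1)\}h_{t_i}\Big|.$$

The average of $(h_*+\sum_i\gamma_{j_i}h_{t_i})^2$ over ordered tuples of distinct positions is

$$(h_*+\Gamma\bar h)^2+\Big\{\sum_i\gamma_{j_i}^2+O(1/d)\Big\}\tilde h^2.$$

When we sum over tuples and over $\mathcal J$, each $k$ occurs at most $l!$ times. Hence (13) and Lemma A.2(b) imply

$$(h_*+\Gamma\bar h)^2+\tilde h^2\lesssim\mathcal D/N+o(\|h\|^2).\tag{15}$$

As $\Gamma'-\Gamma\ge c$, it follows from (11), (14) and (15) that $\|h\|^2\lesssim\mathcal D/N$. □

**4. Fisher information.** Let $J_t(\beta)$ be the Fisher information for $\beta_t$ given the design. The following theorem identifies $I$ as the information per input.

THEOREM 2. *Uniformly over $\beta\in\mathcal B$ and $1\le t\le d$,*

$$E[J_t(\beta);\ \text{the design is regular}]\asymp I.$$

*The upper bound also holds for a random Latin hypercube design.*

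PROOF. Let $F=\operatorname{diag}(\partial_tg_\beta(z_i))$, whose entries are $O(1/d)$. By (7),

$$2J_t=\|\mathbf T_\beta^{-1/2}(\partial_t\mathbf T_\beta+F\mathbf T_\beta+\mathbf T_\beta F)\mathbf T_\beta^{-1/2}\|_F^2.$$

On a regular design,

$$\|\mathbf T_\beta^{-1/2}F\mathbf T_\beta^{1/2}\|_F^2\lesssim\operatorname{tr}(F\mathbf T_\beta F)\lesssim n/d^2=o(I).$$

The term containing $\partial_t\mathbf T_\beta$ has squared norm comparable to $D(\partial_tT_\beta)$. Proposition 3 and (10) give $|s(\partial_tT_\beta)|\lesssim1/d$, and so $ED(\partial_tT_\beta)\lesssim N/d+n/d^2\lesssim I$. Letting $\beta'\to\beta$ along coordinate $t$ in Theorem 1 gives $ED(\partial_tT_\beta)\gtrsim I$. Irregular designs contribute $o(1)$ to this expectation, by (8) and $D(\Delta)\lesssim n^2\sup|\Delta|^2$.

The upper bound uses only (8) and Proposition 3, whose proofs involve the distributions of single sites and of pairs. In a Latin hypercube each site is uniform, and each pair has density at most $\{n/(n-1)\}^d\le4$. Both results therefore remain valid. □

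**5. Maximum likelihood estimation.** Let $\beta^*$ be the true parameter, and write $\chi(\beta)=\chi(\beta,\beta^*)$ and $T_*=T_{\beta^*}$.

THEOREM 3. *With probability at least $1-\exp(-c\log^2d)$, simultaneously for all $\beta\in\mathcal B$,*

$$-C\chi(\beta)^2-Cd\le\log\frac{L_n(\beta)}{L_n(\beta^*)}\le-c\chi(\beta)^2+Cd.$$

PROOF. All exceptional events below are intersected with the event that the design is regular. Put $G_i=e^{-g_{\beta^*}(z_i)}Y_i$, so that $\mathbf G\sim N(0,\mathbf T_*)$ given the design. Let $\Lambda(\beta)$ be the log-likelihood ratio of $N(0,\mathbf T_\beta)$ to $N(0,\mathbf T_*)$, evaluated at $\mathbf G$. We first prove the theorem for $\Lambda$, and then bound the effect of $g_\beta$.

*Step 1. Chaining.* Let $Z(\beta)$ be $\Lambda(\beta)$ minus its mean given the design. By Proposition 1, the eigenvalues of $\mathbf T_\beta^{-1}\mathbf T_*$ lie in a fixed compact subset of $(0,\infty)$. The formula for the Kullback–Leibler divergence then gives

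$$Z(\beta)-\Lambda(\beta)\asymp D(T_\beta-T_*).\tag{16}$$

The increment $Z(\beta)-Z(\beta')$ is a centered quadratic form in a standard normal vector, with matrix

$$\tfrac12\mathbf T_*^{1/2}\mathbf T_\beta^{-1}(\mathbf T_\beta-\mathbf T_{\beta'})\mathbf T_{\beta'}^{-1}\mathbf T_*^{1/2}.$$

This matrix has Frobenius norm $O(D(T_\beta-T_{\beta'})^{1/2})$ and operator norm $O(|h|_\infty)$, where $h=\beta-\beta'$. Apply Proposition 2, Theorem 1 and the Bernstein inequality for Gaussian quadratic forms. For each fixed pair, outside an event of probability $4e^{-\xi}$,

$$\begin{gathered}c\chi(\beta,\beta')-C|h|_\infty\sqrt\xi\le D(T_\beta-T_{\beta'})^{1/2}\le C\chi(\beta,\beta')+C|h|_\infty\sqrt\xi,\\ |Z(\beta)-Z(\beta')|\le C\chi(\beta,\beta')\sqrt\xi+C|h|_\infty\xi.\end{gathered}\tag{17}$$

Fix $\varepsilon\in(0,1)$ and $Q\ge\sqrt d$. The map $\beta\mapsto(\beta,s(T_\beta))$ carries $\chi$ to a Euclidean metric on $\mathbb R^{d+2}$. For each $j\ge0$, we can therefore partition $\{\beta\in\mathcal B:\chi(\beta)\le Q\}$ into at most $\exp\{C_\varepsilon(j+1)d\}$ sets, each of $\chi$-diameter at most $\varepsilon2^{-j}Q$ and sup-norm diameter at most $2^{-j}$. Choose a point in each set, and let $\pi_j\beta$ be the point of the set containing $\beta$.

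Apply (17) to all pairs $(\pi_j\beta,\pi_{j+1}\beta)$ with $\xi=C'_\varepsilon(j+1)d$, and to all pairs $(\beta^*,\pi_0\beta)$ with $\xi=C'_\varepsilon d$. For large $C'_\varepsilon$, the total exceptional probability is at most $e^{-d}$. Summing over $j$ and using continuity in $\beta$, we obtain, whenever $\chi(\beta)\le Q$,

$$c\chi(\beta)-C\varepsilon Q-C_\varepsilon\sqrt d\le D(T_\beta-T_*)^{1/2}\le C_\varepsilon Q,\qquad|Z(\beta)|\le C_\varepsilon Q\sqrt d.$$

Since $\chi^2\lesssim n$, we need this for only $O(\log d)$ values $Q=2^i\sqrt d$. For each $\beta$, one of these values satisfies $\chi(\beta)\le Q\le2\chi(\beta)+\sqrt d$. With $\varepsilon$ a small constant, (16) now gives the asserted bounds for $\Lambda$.

*Step 2. The diagonal factors.* Define

$$\varphi_i=g_{\beta^*}(z_i)-g_\beta(z_i),\qquad F_i=e^{\varphi_i}-1,\qquad\omega_i=G_i(\mathbf T_*^{-1}\mathbf G)_i-1,$$

and $F=\operatorname{diag}(F_i)$. By (7), $\log\{L_n(\beta)/L_n(\beta^*)\}-\Lambda(\beta)$ equals

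$$\sum_i(\varphi_i-F_i)-\sum_iF_i\omega_i-(F\mathbf G)'(\mathbf T_\beta^{-1}-\mathbf T_*^{-1})\mathbf G-\tfrac12(F\mathbf G)'\mathbf T_\beta^{-1}F\mathbf G.\tag{18}$$

It suffices to show that (18) is $o(\chi(\beta)^2+d)$ uniformly in $\beta$.

Let $\Omega$ be the event that the design is regular and all entries of $\mathbf G$ and $\mathbf T_*^{-1}\mathbf G$ are at most $\log d$ in absolute value. These entries have bounded conditional variances, so $P(\Omega^c)\le\exp(-c\log^2d)$. Fix $\beta$ and put $\xi=d\log^2d$. Each of the following bounds holds on $\Omega$, outside an event of probability $Ce^{-\xi}$.

The $\varphi_i$ are independent and bounded. By Hoeffding's lemma they are sub-Gaussian with variance factor $C\|\beta-\beta^*\|^2/d$. Hence, by (9),

$$\|F\|_F^2\asymp\sum_i\varphi_i^2\lesssim(n+\xi)\|\beta-\beta^*\|^2/d\lesssim d^{-1/2}(\log d)^2\chi(\beta)^2.\tag{19}$$

The first and last terms of (18) are $O(\|F\|_F^2\log^2d)$. Gaussian concentration and (17) give $|(\mathbf T_\beta^{-1}-\mathbf T_*^{-1})\mathbf G|\lesssim\chi(\beta)+\sqrt\xi$, so the third term is $O(\|F\|_F\{\chi(\beta)+\sqrt\xi\}\log d)$. By (19), these three terms are $o(\chi(\beta)^2+d)$.

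For the second term, let $H$ be a diagonal matrix, depending only on the design, with entries $|H_i|\le1/2$. A change of variables gives

$$E\big[\det(\mathrm{Id}+H)\exp\{-\mathbf G'H\mathbf T_*^{-1}\mathbf G-\tfrac12\mathbf G'H\mathbf T_*^{-1}H\mathbf G\}\bigm|\text{design}\big]=1.$$

It follows that

$$E\Big[\exp\Big\{-\sum_iH_i\omega_i-C\|H\|_F^2\log^2d\Big\};\ \Omega\Big]\le1.$$

Apply Markov's inequality with $H_i=\pm d^{1/4}F_i\,1\{|F_i|\le d^{-1/4}/2\}$. For the remaining indices, $|F_i\omega_i|\le4d^{1/4}F_i^2\log^2d$ on $\Omega$. Consequently,

$$\Big|\sum_iF_i\omega_i\Big|\lesssim d^{-1/4}\xi+d^{1/4}\|F\|_F^2\log^2d=o(\chi(\beta)^2+d).$$

On $\Omega$, both (18) and $\chi(\beta)$ are Lipschitz in $\beta$, with constants bounded by a fixed power of $d$. It is thus enough to consider a grid of $\exp\{O(d\log d)\}$ points. The union bound over this grid is valid because $\xi=d\log^2d$. □

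THEOREM 4. *Let $\rho$ satisfy* (2) *or be the Gaussian correlation, and let $d\le n\le d^\kappa$. Then* (4) *holds. The lower bound persists when $\sigma^2$ is known, and it also holds for a random Latin hypercube design.*

PROOF. By Theorem 3, outside an event of probability $\exp(-c\log^2d)$,

$$\log L_n(\beta)\ge\log L_n(\beta^*)-1\quad\Longrightarrow\quad\chi(\beta)^2\lesssim d.\tag{20}$$

In particular, $\|\hat\beta-\beta^*\|^2\lesssim d/N=1/I$. The loss is bounded and $I\lesssim d^\kappa$, so the exceptional event is negligible.

For the lower bound, fix $\beta_0$ and give $\beta_1,\dots,\beta_d$ independent priors with density $B^{-1}\cos^2\{\pi b/(2B)\}$ on $[-B,B]$. Condition on a regular design and on all parameters other than $\beta_t$. The van Trees inequality [7] bounds the Bayes risk for $\beta_t$ below by $1/(\bar J_t+\pi^2/B^2)$, where $\bar J_t$ is the prior average of $J_t$. Jensen's inequality, (8) and Theorem 2 show that the unconditional Bayes risk is at least $c/I$, for either design. Average over $t$.

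The Gaussian correlation is treated in Appendix B. □

COROLLARY. *For independent uniform sites and any sequence $n=n(d)$, the minimax risk tends to zero if and only if $n/n_*\to\infty$, with $n_*$ as in* (5). *When this holds and $n\le d^\kappa$, the maximum likelihood estimator is uniformly consistent.*

PROOF. If $m\ge2$, then $I\ge d$. If $m=1$, then $I=1+n^2/d^3+(n/n_*)^{1/p}$. This settles $d\le n\le d^\kappa$. The other sample sizes follow because the minimax risk is nonincreasing in $n$. □

REMARK. The threshold depends on the runs being scattered. Suppose that $\rho$ is Matérn and $\sigma^2$ is known, and place $\lfloor n/d\rfloor$ equally spaced sites on a line parallel to each axis. As the spacing tends to zero, the normalized differences of a fixed order exceeding $\alpha+1$ converge to a stationary Gaussian sequence with bounded spectral density and variance proportional to $\theta_t^{2\alpha}$. Their mean square estimates this variance with relative mean squared error $O(d/n)$, so $n/d\to\infty$ suffices. For $\alpha\ge3/2$, random and Latin hypercube designs therefore need a factor of order at least $\sqrt d$ more runs to estimate the correlation parameters.

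**6. Prediction.** A theme of Stein [15] is that features of a covariance which cannot be estimated have little effect on prediction. The next theorem is a version of this principle in growing dimension. Let $\hat X_\beta(x)$ and $\Sigma_\beta(x,y)$ be the conditional mean and covariance of the field given the data, computed under $\beta$.

THEOREM 5. *Let $\rho$ and $n$ be as in Theorem 4, with independent uniform sites. Uniformly over $\beta^*\in\mathcal B$,*

$$\int|\hat X_{\hat\beta}(x)-\hat X_{\beta^*}(x)|\,dx+\int|\Sigma_{\hat\beta}(x,x)-\Sigma_{\beta^*}(x,x)|\,dx=O_P\big(\sqrt{d/n}\,\big).$$

PROOF. Add $n$ independent uniform sites $z_i'$. The proof of Proposition 3 applies to all $2n$ sites with the same $s$ and $N$. By Theorem 1, the metric for $2n$ sites is therefore at most $C\chi$. Theorem 3 for both sample sizes, together with (20), shows that with probability tending to one,

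$$\log\frac{L_{2n}(\hat\beta)}{L_{2n}(\beta^*)}-\log\frac{L_n(\hat\beta)}{L_n(\beta^*)}\ge-C_1d.$$

Condition on the original data and the new sites. The left side is then the log-likelihood ratio of two fixed normal laws, evaluated at a draw from the second. By Markov's inequality, the displayed event has conditional probability at most $e^{C_1d/2}$ times their Hellinger affinity. Hence the affinity exceeds $e^{-C_1d}$ with probability tending to one.

Put $H=\hat X_{\hat\beta}-\hat X_{\beta^*}$, $\Delta=\Sigma_{\hat\beta}-\Sigma_{\beta^*}$ and $S=\Sigma_{\hat\beta}+\Sigma_{\beta^*}$, and let boldface now refer to the new sites. The affinity equals

$$\exp(-\tfrac14\mathbf H'\mathbf S^{-1}\mathbf H)\det\{\mathrm{Id}-(\mathbf S^{-1/2}\boldsymbol\Delta\mathbf S^{-1/2})^2\}^{1/4}.$$

Thus $\mathbf H'\mathbf S^{-1}\mathbf H+\|\mathbf S^{-1/2}\boldsymbol\Delta\mathbf S^{-1/2}\|_F^2\lesssim d$. With $\epsilon_i=\operatorname{sign}H(z_i')$, the Cauchy–Schwarz inequality gives

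$$\sum_i|H(z_i')|\lesssim\sqrt d\,(\epsilon'\mathbf S\epsilon)^{1/2},\qquad\sum_i|\Delta(z_i',z_i')|\lesssim\sqrt d\,\|\mathbf S\|_F.$$

We next show that $\epsilon'\mathbf S\epsilon$ and $\|\mathbf S\|_F^2$ are $O_P(n)$. Choose $A$ with $T_\beta\lesssim R^{(A)}$ for all $\beta$. Let $\Xi$ be the supremum of $\int|v|-n^{-1}\sum_i|v(z_i)|$ over the unit ball of the reproducing kernel space of $R^{(A)}$. This kernel is bounded, so symmetrization and the contraction inequality give $E\Xi\lesssim n^{-1/2}$.

For any function $\epsilon$, the integral $\iint\Sigma_\beta(x,y)\epsilon(x)\epsilon(y)$ is the supremum of $(\int\epsilon v)^2$ over those $v$ in the unit ball of the space of $K_\beta$ that vanish at $z_1,\dots,z_n$. For such $v$, the function $e^{-g_\beta}v$ also vanishes at these sites and has bounded norm in the space of $R^{(A)}$. Therefore

$$\iint S(x,y)\epsilon(x)\epsilon(y)\lesssim\Xi^2\sup|\epsilon|^2.$$

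As in Grothendieck's argument, take $\epsilon(x)$ to be $S(x,x)^{1/2}$ times the sign of an auxiliary Gaussian field with covariance $S$. The arcsine formula shows that the covariance of $\epsilon$ dominates $(2/\pi)S$. Taking expectations gives $\iint S^2\lesssim\Xi^2$. It follows that, given the original data, both $\epsilon'\mathbf S\epsilon$ and $\|\mathbf S\|_F^2$ have expectation $O(n+n^2\Xi^2)=O_P(n)$.

The averages of $|H(x)|$ and $|\Delta(x,x)|$ over the new sites are thus $O_P(\sqrt{d/n})$. On a regular design, both functions are bounded by $C(1+|Y|)=O_P(\sqrt n)$, since $\hat X_\beta(x)^2\le K_\beta(x,x)\,Y'\mathbf K_\beta^{-1}Y$ with $\mathbf K_\beta\gtrsim\mathrm{Id}$ at the original sites. If either integral exceeds $\sqrt{d/n}$, Chebyshev's inequality shows that the corresponding average is at least half the integral, with conditional probability $1-O_P(d^{-1/2})$. The integrals therefore have the asserted order. □

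REMARK. By Proposition 1, $\Sigma_{\beta^*}(x,x)\asymp1$ whenever the design remains regular after $x$ is added. Hence the plug-in and true predictive distributions differ by $O_P(\sqrt{d/n})$ in total variation, averaged over the cube. When $d\ll n\ll n_*$, the fitted model gives asymptotically correct predictions and prediction intervals, although no estimator of its correlation parameters is uniformly consistent.

## APPENDIX A

Dots denote derivatives in $b$. Put

$$\mu_1=1/d,\qquad\gamma_1=2\min(\alpha,1),\qquad\mu_j=(w/d)j^{-p},\qquad\gamma_j=2\alpha\quad(j\ge2).$$

LEMMA A.1. *There is a factorization* (6), *continuously differentiable in $b$, in which $r_b$ is nonnegative definite and $\int r_b(x,y)\,dy=0$. It has the following properties, uniformly over $|b|\le B$.*

(a) *The functions $a_b-1$, $\dot a_b$, $r_b$ and $\dot r_b$ are uniformly $O(1/d)$.*

(b) *$r_b\asymp r_0$ and $\pm\dot r_b\lesssim r_0$.*

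(c) *There is an orthonormal basis $e_0=1,e_1,e_2,\dots$ of $L^2[0,1]$ such that $r_0\lesssim\sum_{j\ge1}\mu_je_j\otimes e_j$.*

(d) *$\operatorname{tr}r_b\asymp1/d$, with logarithmic derivative $\gamma_1+o(1)$. Also, $\langle e_j,r_be_j\rangle\asymp\mu_j$, with logarithmic derivative $\gamma_j+o(1)$. The last statement holds for $j=1$ and, when $\alpha\le3/2$, uniformly over all $j\ge1$.*

PROOF. The kernel $\rho_b(x,y)=\rho(\delta e^b(x-y))$ has spectral density $f_b(\omega)=f(\omega/(\delta e^b))/(\delta e^b)$. By (2) and the choice of $\delta$,

$$f_b\asymp\delta^{2\alpha}(\delta+|\omega|)^{-2\alpha-1},\qquad|\dot f_b|\lesssim f_0,\qquad\int\min(1,\omega^2)f_0\asymp1/d,$$

and $\dot f_b/f_b\to2\alpha$ as $|\omega|/\delta\to\infty$. In particular, $1-\rho_b$ and $\dot\rho_b$ are uniformly $O(1/d)$.

(a) We use Sinkhorn's scaling. Consider the equation $v(x)\int\rho_b(x,y)v(y)\,dy=1$ for $v\in C[0,1]$. At the constant kernel 1 and $v=1$, its derivative in $v$ is the invertible map $\epsilon\mapsto\epsilon+\int\epsilon$. The implicit function theorem gives a solution $v_b$ for which $v_b-1$ and $\dot v_b$ are $O(1/d)$. Set $a_b=1/v_b$ and $1+r_b(x,y)=v_b(x)\rho_b(x,y)v_b(y)$. This gives (6) and (a). If $\Pi$ is the projection that removes the mean, then

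$$r_b=\Pi(1+r_b)\Pi=\Pi\rho_b\Pi+O(d^{-2})$$

uniformly, and the same expansion holds for $\dot r_b$. The first equality shows that $r_b$ is nonnegative definite.

(b) The reproducing kernel space $\mathcal H$ of $\rho_0$ consists of the functions $F(\delta x)$, $x\in[0,1]$, with $F\in H^{\alpha+1/2}(\mathbb R)$. Its norm is equivalent to the quotient norm, uniformly in $d$. This Sobolev space is an algebra, and composition with a smooth function vanishing at zero preserves its bounded sets ([1], Section 2.8). We have

$$a_b(x)=A_b(\delta x),\qquad A_b(z)=\int_0^1\rho(e^b(z-\delta y))v_b(y)\,dy,$$

where $A_b$ and $\dot A_b$ are bounded in $H^{\alpha+1/2}$ by (2). Composing with a smooth function equal to $1/y$ on $[1/2,2]$, we find that $a_b$, $v_b$ and $\dot v_b=-v_b^2\dot a_b$ are bounded multipliers of $\mathcal H$.

For a signed measure $\nu$, the form $\iint\rho_0\,d\nu\,d\nu$ is its squared norm in the dual of $\mathcal H$. Since $\rho_b\asymp\rho_0$ and $\pm\dot\rho_b\lesssim\rho_0$, duality gives $1+r_b\asymp\rho_0$ and $\pm\dot r_b\lesssim\rho_0$. Applying $\Pi$ on both sides proves (b), together with $r_0\asymp\Pi\rho_0\Pi$.

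(c) Let $e_1$ be the normalized linear function orthogonal to 1. Let $e_2,e_3,\dots$ be the eigenfunctions of the compression of $r_0$ to $\{1,x\}^\perp$, in decreasing order of eigenvalue. For $g$ in this subspace, write $\|g\|_-$ for the $H^{-p/2}(\mathbb R)$ norm of its extension by zero. Pairing $g$ with a smooth cutoff times $e^{i\omega x}-1-i\omega x$ gives $|\hat g(\omega)|\lesssim\omega^2\|g\|_-$ for $|\omega|\le1$. Since $f_0\lesssim\delta^{2\bar\alpha}|\omega|^{-p}$ and $p\le4$,

$$\langle g,r_0g\rangle\asymp\int|\hat g|^2f_0\lesssim\delta^{2\bar\alpha}\|g\|_-^2.$$

The reverse inequality holds when $\alpha\le3/2$. The $j$th eigenvalue of the form $\|g\|_-^2$ on $L^2[0,1]$ has exact order $j^{-p}$ (Widom [18]). By interlacing, $\langle e_j,r_0e_j\rangle\lesssim\mu_j$ for $j\ge2$, with the reverse inequality when $\alpha\le3/2$.

Up to errors $O(d^{-2})$, which also apply to the derivatives,

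$$\langle e_1,r_be_1\rangle=\int|\hat e_1|^2f_b,\qquad\operatorname{tr}r_b=\int(1-|\hat e_0|^2)f_b.$$

Both weights are bounded and asymptotic to $\omega^2/12$ at zero, so both integrals have order $1/d$. A nonnegative definite operator with two diagonal blocks is at most twice its block diagonal part. This proves (c) and the orders of magnitude in (d).

(d) Consider the last two integrals. If $\alpha\le1$, the range $|\omega|\le M\delta$ contributes $O(M^2\delta^2)=o(1/d)$ for each fixed $M$, so their logarithmic derivatives tend to $2\alpha$. If $\alpha>1$, rescale $\omega$ by $\delta e^b$ and use dominated convergence. The limit is $-\int\omega^2(f+\omega f')/\int\omega^2f=2$.

Now let $j\ge2$ and $\alpha\le3/2$. The range $|\omega|\le M\delta$ contributes a fraction $O(M^4\delta^{4-2\alpha})$ of $\langle e_j,\rho_be_j\rangle$. The logarithmic derivative of this quantity is therefore $2\alpha+o(1)$, uniformly in $j$. By the duality used in (b), the same holds for $\langle e_j,r_be_j\rangle$ provided that $v_b-1$ and $\dot v_b$ tend to zero in $\mathcal H$. By the algebra property, it suffices to prove this for $a_b-1$ and $\dot a_b$.

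Continuity of translation shows that $A_b-\rho(e^b\,\cdot)$ and its derivative in $b$ tend to zero in $H^{\alpha+1/2}$. Let $F_b$ be $\rho(e^b\,\cdot)$ minus an even smooth cutoff equal to 1 near zero. The functions $F_b$ and $\dot F_b$ are even, vanish at zero, and form a compact subset of $H^{\alpha+1/2}$.

The quotient norm of any such function on $[0,\delta]$ is its largest pairing with a distribution in the unit ball of $H^{-\alpha-1/2}$ supported in $[0,\delta]$. As $\delta\to0$, weak limits of these distributions are supported at zero. Since $\alpha\le3/2$, the limits involve at most the Dirac mass and its first derivative, and so they annihilate $F_b$ and $\dot F_b$. By compactness, the quotient norms tend to zero uniformly. □

For every fixed $q>1/p$, we have $\sum_{j\ge1}\mu_j^q\lesssim d^{-q}$, and hence

$$\sum_{|k|=l}\mu_k^q\le C^ld^{l(1-q)}/l!.\tag{21}$$

LEMMA A.2. (a) *For fixed $A\ge1$, $\sum_kA^{|k|}\min(1,n\mu_k)^2\asymp N$. Moreover, $nd^{-1/2}\lesssim N\lesssim n$.*

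(b) *Fix $u_0\ge1$, and let $l_*=m$ if $u\le u_0$ and $l_*=m+1$ otherwise. There are $l\in\{m,m+1\}$ and a set $\mathcal J$ of $l$-tuples of indices covered by Lemma* A.1(d) *with the following properties. The vector $(\gamma_{j_1},\dots,\gamma_{j_l})$ is the same throughout $\mathcal J$, its sum $\Gamma$ is at most $l_*\gamma_1$, and*

$$d^l\sum_{\mathcal J}\min(1,n\mu_{j_1}\cdots\mu_{j_l})^2\gtrsim N,$$

*with a constant that may depend on $u_0$.*

PROOF. (a) Let $N_l=\sum_{|k|=l}\min(1,n\mu_k)^2$. For $1/p<q\le2$, (21) gives $N_l\le C^ln^qd^{l(1-q)}/l!$. Taking $q=2$ shows that $\sum_{l>m}A^lN_l\lesssim d^mu^2/d$. The indices with $m+1$ entries equal to 1 give the reverse inequality.

The elementary estimate $\#\{(j_1,\dots,j_i):j_1\cdots j_i\le y\}\asymp y(1+\log y)^{i-1}$, valid for $y\ge1$, yields

$$1+\sum_{j_1,\dots,j_i\ge2}\min\{1,y(j_1\cdots j_i)^{-p}\}^2\asymp1+y^{1/p}(1+\log_+y)^{i-1}\qquad(y>0).$$

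Classify the indices with $|k|=m$ by their number $i$ of entries exceeding 1, and take $y=w^iu$. This gives

$$N_m\asymp d^m\Big\{1+\sum_{i=1}^m(w^iu)^{1/p}[1+\log_+(w^iu)]^{i-1}\Big\}.$$

For $l<m$ and $1/p<q<1$, we have $N_l\lesssim d^mu^qd^{q-1}$. If $\alpha>1$, the choice $q=1/3$ makes this at most $d^m$. If $\alpha\le1$, then $w\ge1/\log d$, and a choice of $q$ close to $1/p$ makes it $O(d^m(wu)^{1/p})$. In either case $N_l\lesssim N_m$, which proves the first assertion. Finally, $N\ge d^m(1+u^2/d)\ge2nd^{-1/2}$ and $N\lesssim\sum_kn\mu_k\lesssim n$.

(b) If $u\le u_0$, then $N\asymp d^m$, and we take $l=m$ and $\mathcal J=\{(1,\dots,1)\}$.

Suppose that $u>u_0$. If $1+u^2/d$ is at least the sum over $i$ in (3), or if $\alpha>3/2$, then $N\asymp d^m(1+u^2/d)$. The tuple $(1,\dots,1)$ of length $m$ or $m+1$ suffices.

In the remaining cases take $l=m$. For $\alpha\le1$, take all tuples; all the $\gamma_j$ are equal, so $\Gamma=m\gamma_1$. For $1<\alpha\le3/2$, $w$ is a negative power of $d$, and the term $i=1$ dominates the sum in (3). Take the tuples $(j,1,\dots,1)$ with $j\ge2$, for which $\Gamma=2\alpha+2(m-1)\le(m+1)\gamma_1$. □

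## APPENDIX B

We extend Theorems 4 and 5 to $\rho(h)=e^{-h^2}$. Let $f$ be its spectral density, and fix a large integer $M$. Let $f_M$ be the Matérn spectral density of smoothness $M+1$. Choose an even, smooth, compactly supported function $\phi$ with the same moments as $f_M$ through order $2M-1$. For a small fixed $\varepsilon>0$, the function

$$f^\sharp=f+\varepsilon(f_M-\phi)$$

is a positive probability density satisfying (2) with $\alpha=M+1$. Its correlation function obeys $\rho^\sharp(h)-\rho(h)=O(h^{2M})$. The two models have the same $\delta$ and $I$, and their covariance kernels differ uniformly by $O(d\delta^{2M})=O(d^{1-M})$.

On designs that are regular for $\rho^\sharp$, both covariance matrices are therefore bounded below by $c\,\mathrm{Id}$. Given any $M'$, we may take $M$ so large that the following quantities are $O(d^{-M'})$, uniformly over $\mathcal B$:

- the total variation distance between the two joint laws of the design and $Y$;
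- the differences between the two log-likelihoods, kriging means and kriging variances, on the event that the design is regular and $|Y|\le n$.

The complement of this event has probability smaller than every power of $d^{-1}$. On the event, the maximum likelihood estimator for $\rho$ satisfies the hypothesis of (20) for the likelihood of $\rho^\sharp$. This is the only property of $\hat\beta$ used in Theorems 4 and 5, so their upper bounds hold for it under the law given by $\rho^\sharp$.

All estimators may be assumed to take values in $\mathcal B$, so the loss is bounded. Taking $M'>\kappa+1$ transfers these upper bounds, and the lower bounds of Theorem 4, to the Gaussian correlation. □
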